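\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Hyperstability in Two-Player Games]{Hyperstable Equilibria in Two-Player Games:\\ A Short Proof of the Index Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pahl and Pimienta that, in generic two-player extensive-form games, the hyperstable components of equilibria are those with nonzero index. The argument uses neither the game tree nor genericity, so it establishes the equivalence for every finite two-player game. The main point is that the number of duplicate strategies needed to destroy a zero-index component does not have to grow as the payoff perturbation shrinks.
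\end{abstract}

\maketitle

\section{Introduction}

A component of Nash equilibria is hyperstable, in the sense of \citet{KM1986}, if it survives all small payoff perturbations and continues to do so after any duplicate strategies are added to the game. This is a condition on infinitely many games. The fixed point index of the component is a single integer computed from the given game, and one would like to know whether it decides the condition.

One implication is classical: a component with nonzero index is hyperstable \citep{R1994,GW1997a}. Answering a question of \citet{GW1997a,GW1997b}, \citet{HH2002} found a zero-index component that survives all small perturbations of the game itself. They conjectured that the converse does hold once duplicates are allowed, and \citet{vS2004} confirmed this for outside-option components. \citet{GW2005}, henceforth GW, showed that a zero-index component of any finite game can be destroyed by an arbitrarily small perturbation of some equivalent game. Their equivalent game depends on the size of the perturbation, so the property they characterize is \emph{uniform} hyperstability.

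\citet{PP2024} proved the conjecture for generic two-player extensive-form games. They attach to a component the ``excluded games'' played off the equilibrium path, factor the index through these games, adapt the construction of GW to one of them, and embed the result in the original game. A dimension count shows that the assumptions needed along the way are generic. \citet{GW2025} report that a 2026 sequel by Pahl and Pimienta, which we have not seen, covers generic extensive-form games with any number of players. They also conjecture that the equivalence does not extend to all finite games.

Here we prove the two-player theorem directly in the normal form, with no exceptional set of payoffs. In particular, a counterexample would need at least three players, a case about which we claim nothing.

The proof starts from the observation that the equivalent game may depend on the size of the perturbation, provided that its \emph{number} of strategies stays bounded. The duplicates then converge along a subsequence, and the limit is one equivalent game with arbitrarily small perturbations of the required kind. To obtain the bound, we remove the fixed points of an approximate best-reply map only once, at a fixed accuracy, and record the map in a finite table. We then improve the accuracy by deforming the strategy simplices, which does not require a larger table. Finally, three small bonuses make the players follow the table.

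Several ingredients are borrowed. Step 1 is the argument of \citet{ON1953}, in the form used for games by GW and by \citet{GLP2023}. From GW we also take the plan of rewarding duplicates placed at the vertices of a triangulation, the use of payoff-irrelevant coordinates to pass information between players, and the convex function of a hyperplane arrangement. Paying one player to copy another is the device of imitation games \citep{MT2010}. The deformation is modeled on the standard comparison of derived neighborhoods in piecewise linear topology \citep{RS1972}. What we add is the use of this deformation to bound the number of duplicates, and a simple game that implements a table.

Section~\ref{sec:prelim} fixes notation, lists the standard facts that we use, and states the result. Section~\ref{sec:tables} defines reply tables. Section~\ref{sec:proof} contains the proof, in three steps.

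\subsection{An example}\label{sec:example}

The following is the reduced normal form of the entry game used by \citet{PP2024}, with the strategies renamed.
\[
\begin{array}{c|c|c|}
\multicolumn{1}{c}{}&\multicolumn{1}{c}{\mathit{Left}}&\multicolumn{1}{c}{\mathit{Right}}\\ \cline{2-3}
\mathit{Out}&2,2&2,2\\ \cline{2-3}
\mathit{Up}&3,1&0,0\\ \cline{2-3}
\mathit{Down}&0,0&1,3\\ \cline{2-3}
\end{array}
\]
Let $x$ be player 1's mixed strategy and $y$ the probability of \textit{Left}. Besides the strict equilibrium $(\mathit{Up},\mathit{Left})$, there is a zero-index component in which player 1 plays \textit{Out} and $y\le 2/3$.

Player 2's gain from playing \textit{Right} instead of \textit{Left} is $w(x)=3x(\mathit{Down})-x(\mathit{Up})$. For small $\eps>0$, consider these instructions. Player 1 plays \textit{Out} if $y\le 2/3$ and \textit{Up} if $y\ge 2/3$. Player 2 plays \textit{Left} if $w(x)\le\eps$ and \textit{Right} if $w(x)\ge\eps$. A player who receives two instructions may mix between them.

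Obeying costs a player at most $\eps$. Yet the only profile at which both players obey is $(\mathit{Up},\mathit{Left})$: since \textit{Down} is never played, $w(x)\le 0$, so $y=1$, so player 1 plays \textit{Up}. As $\eps$ shrinks, one dividing line moves but the number of cases stays the same. We show that instructions of this kind exist for every zero-index component.

\section{Preliminaries}\label{sec:prelim}

\subsection{Equivalent games}

Let $G$ be a two-player game with finite strategy sets $S_1,S_2$. Write $\Sigma_n=\Delta(S_n)$ and $\Sigma=\Sigma_1\times\Sigma_2$, and identify $S_n$ with the vertices of $\Sigma_n$. The opponent of player $n$ is $-n$. The payoff function $G_n$ is extended bilinearly, and we write player $n$'s strategy as its first argument. Distances are in the maximum norm, and $\inte\Sigma$ is the interior of $\Sigma$ in its affine hull. A \emph{$\delta$-perturbation} of a game changes each payoff by at most $\delta$.

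The \emph{regret} of $\tau_n$ against $\sigma_{-n}$ is
\[
R_n(\tau_n,\sigma_{-n})=\max_{s\in S_n}G_n(s,\sigma_{-n})-G_n(\tau_n,\sigma_{-n}).
\]
It is nonnegative, continuous, and affine in $\tau_n$. A profile $\tau$ is an \emph{$\alpha$-reply} to $\sigma$ if $R_n(\tau_n,\sigma_{-n})<\alpha$ for $n=1,2$.

Two strategies of a player are \emph{equivalent} if they give the same payoffs to both players whatever the opponent does. Two games are \emph{equivalent} if they have the same reduced normal form, which is obtained by successively deleting pure strategies equivalent to mixtures of the remaining ones.

The equivalent games that we build have the following form. A \emph{presentation} $p$ of $G$ consists of finite sets $\bar S_n$ and maps $p_n:\bar S_n\to\Sigma_n$ whose images contain $S_n$. We extend $p_n$ linearly to $\Delta(\bar S_n)$. The game $G^p$ has strategy sets $\bar S_n$ and payoffs $G_n(p_n(\bar s_n),p_{-n}(\bar s_{-n}))$. It is $G$ with duplicates added, so it is equivalent to $G$. The profiles equivalent to a given equilibrium form a convex set of equilibria. Hence the component of $G^p$ equivalent to a component $K$ of $G$ is $p^{-1}(K)$.

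\subsection{Index theory}

The equilibria of $G$ form finitely many compact components. Let $K$ be one of them, and let $O$ be a relatively open neighborhood of $K$ in $\Sigma$ whose closure contains no other equilibria. We use four standard facts. The first is the definition of the index through the best-reply correspondence; see GW or \citet{M2018}.

\begin{enumerate}[label=\textbf{I.\arabic*}]
\item\label{I1} Every neighborhood of the graph of the best-reply correspondence contains the graph of a continuous map $g:\Sigma\to\inte\Sigma$. If the neighborhood is small enough, then $g$ has no fixed point on the boundary of $O$, and the Brouwer degree of $\id-g$ on $O\cap\inte\Sigma$ is the \emph{index} of $K$.

\item\label{I2} If the index of $K$ is nonzero, then every sufficiently small perturbation of $G$ has an equilibrium in $O$ \citep{R1994}.

\item\label{I3} Equivalent components of equivalent games have the same index \citep{GW1997a,GW2005}.

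\item\label{I4} (Hopf's extension theorem.) Let $D\subset\mathbb R^d$, $d\ge1$, be a compact connected smooth $d$-manifold with boundary. If a continuous map $D\to\mathbb R^d$ has no zero on $\partial D$ and has degree zero, then its restriction to $\partial D$ extends to a continuous map $D\to\mathbb R^d\setminus\{0\}$ \citep[Chapter 5, Section 1]{H1976}.
\end{enumerate}

\subsection{Main result}

We use the same definition as \citet{PP2024}.

\begin{definition}
A component $K$ of $G$ is \emph{hyperstable} if, for every equivalent game $\bar G$ and every $\eps>0$, there is $\delta>0$ such that each $\delta$-perturbation of $\bar G$ has an equilibrium within $\eps$ of the component equivalent to $K$.
\end{definition}

\begin{theorem}\label{thm:main}
A component of equilibria of a finite two-player game is hyperstable if and only if its index is nonzero.
\end{theorem}

Applied to the normal form of an extensive-form game, this gives the main theorem of \citet{PP2024}, with an empty exceptional set.

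\begin{corollary}
For any two-player game tree with perfect recall and any terminal payoffs, the hyperstable components are exactly those with nonzero index.
\end{corollary}

Uniform hyperstability asks that one $\delta$ work for all equivalent games. Together with the theorem of GW, which our proof does not use, Theorem~\ref{thm:main} shows that the two notions agree in all two-player games.

\section{Reply Tables}\label{sec:tables}

We now formalize the instructions of Section~\ref{sec:example}. Let $H_n$ be a finite set of affine functions on $\Sigma_n$, none identically zero. Suppose that the signs $a\in\{-1,1\}^{H_n}$ are such that some $x\in\Sigma_n$ has $a_hh(x)>0$ for all $h\in H_n$. The closure of the set of these $x$, namely
\[
A=\{x\in\Sigma_n\mid a_hh(x)\ge0\text{ for all }h\in H_n\},
\]
is called a \emph{chamber}. There are at most $2^{|H_n|}$ chambers. They cover $\Sigma_n$, because the points at which no $h$ vanishes are dense. A \emph{box} is the product of a chamber of $\Sigma_1$ and a chamber of $\Sigma_2$.

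\begin{definition}
A \emph{reply table} consists of such sets $H_1,H_2$ and a profile $b(C)\in\Sigma$ for each box $C$. It is \emph{$\alpha$-accurate} if, for each $C$, the profile $b(C)$ is an $\alpha$-reply to every $\sigma\in C$. A profile $\sigma$ is a \emph{fixed point} of the table if
\[
\sigma_n\in\conv\{b_n(C)\mid C\text{ is a box containing }\sigma\}\qquad\text{for }n=1,2.
\]
\end{definition}

Chambers are convenient because a player can be paid to name one that contains her opponent's strategy. After rescaling, assume that $\sum_{h\in H_n}|h|\le1$ on $\Sigma_n$. The \emph{score} of the chamber $A$ with signs $a$ is the affine function $\phi_A=\sum_h a_hh$. We have $\phi_A(x)\le\sum_h|h(x)|$, with equality exactly when $x\in A$. Since the chambers cover $\Sigma_n$,
\begin{equation}\label{eq:score}
A\text{ has the highest score at }x\quad\Longleftrightarrow\quad x\in A.
\end{equation}

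\begin{example}\label{ex:table}
The instructions of Section~\ref{sec:example} form a table with four boxes, cut out by the functions $w(x)-\eps$ and $y-2/3$. It is $2\eps$-accurate, and its only fixed point is $(\mathit{Up},\mathit{Left})$.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

A component with nonzero index is hyperstable by \ref{I3} and \ref{I2}. For the converse, fix a component $K$ with index zero. Then $\Sigma$ is not a single point. Fix $r>0$ such that all equilibria in
\[
U=\{\sigma\in\Sigma\mid\dist(\sigma,K)\le 2r\}
\]
belong to $K$. Step 1 finds an approximate best-reply map without fixed points in $U$. Step 2 turns one such map into arbitrarily accurate tables of bounded size. Step 3 turns the tables into perturbations of a single equivalent game.

\subsection{Step 1: Removing the fixed points}

Near $K$ every profile is almost a best reply to itself, so there we may move profiles in any direction, as long as we move them little.

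\begin{lemma}\label{lem:hopf}
For each $\alpha>0$ there is a continuous map $f:\Sigma\to\Sigma$ without fixed points in $U$ such that $f(\sigma)$ is an $\alpha$-reply to $\sigma$ for all $\sigma$.
\end{lemma}

\begin{proof}
Choose $\rho\in(0,2r)$ so small that every profile in $O=\{\sigma\mid\dist(\sigma,K)<\rho\}$ is an $\alpha$-reply to itself. The set $O^\circ=O\cap\inte\Sigma$ is connected. Indeed, it is the union over $\sigma\in K$ of the nonempty convex sets $\{\tau\in\inte\Sigma\mid\|\tau-\sigma\|<\rho\}$, two of which meet whenever their centers are less than $\rho$ apart, and $K$ is connected.

By \ref{I1} there is a continuous $g:\Sigma\to\inte\Sigma$ such that $g(\sigma)$ is always an $\alpha$-reply to $\sigma$, $g$ has no fixed point in the compact set $U\setminus O$, and $\id-g$ has degree zero on $O^\circ$. The fixed points of $g$ in $U$ form a compact subset of $O^\circ$. They therefore lie in the interior of a compact, connected, full-dimensional smooth manifold with boundary $D\subset O^\circ$.\footnote{Enlarge the set to a compact connected subset of $O^\circ$, take a smooth function with compact support in $O^\circ$ that equals $1$ on it, and let $D$ be the component containing it of the superlevel set of a regular value in $(0,1)$.} By \ref{I4} there is a continuous map $e$, from $\Sigma$ to the linear space parallel to $\Sigma$, that equals $\id-g$ outside $D$ and has no zero in $U$.

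As $D$ is a compact subset of $O^\circ$, there is $\lambda_0\in(0,1)$ such that, for all $\sigma\in D$, the point $\sigma-\lambda_0e(\sigma)$ lies in $\Sigma$ and is an $\alpha$-reply to $\sigma$. Take a continuous $\lambda:\Sigma\to[\lambda_0,1]$ equal to $\lambda_0$ on $D$ and to $1$ outside $O$, and put $f=\id-\lambda e$. This map has no fixed point in $U$. Outside $O$ it equals $g$. For $\sigma\in O\setminus D$, the point $f(\sigma)$ is a convex combination of the $\alpha$-replies $\sigma$ and $g(\sigma)$, so it is an $\alpha$-reply as well.
\end{proof}

\subsection{Step 2: Accurate tables of bounded size}

A strategy is almost a best reply when each pure strategy has either small probability or small regret. Both conditions say that certain linear functions are small, so we look for a change of coordinates that makes small values of these functions smaller. Let $L_n$ be the finite set of the following functions of $x\in\Sigma_n$:
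\[
x(s)\quad(s\in S_n),\qquad\qquad G_{-n}(s',x)-G_{-n}(s,x)\quad(s,s'\in S_{-n}).
\]
It is here that we need two players: each payoff difference is linear in the strategy of a single opponent.

\begin{lemma}\label{lem:squeeze}
There are $\eta>0$ and triangulations $\mathcal B_n$ of $\Sigma_n$, $n=1,2$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $\ell\in L_n$, the set $\{x\in\Sigma_n\mid\ell(x)\le\eta\}$ is a union of simplices of $\mathcal B_n$.
\item For each $\eps\in(0,\eta]$ there is a homeomorphism $\theta_n:\Sigma_n\to\Sigma_n$, affine on each simplex of $\mathcal B_n$, such that for all $x\in\Sigma_n$ and $\ell\in L_n$,
\[
\|\theta_n(x)-x\|\le r\qquad\text{and}\qquad \ell(x)\le\eta\ \Longrightarrow\ \ell(\theta_n(x))\le\eps.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an integer $q\ge1/r$. For $t>0$, the \emph{$t$-pattern} of $x\in\Sigma_n$ is the list of the signs ($-$, $0$ or $+$) of the numbers
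\[
\ell(x)-t\quad(\ell\in L_n),\qquad\qquad x(s)-j/q\quad(s\in S_n,\ j=0,\dots,q).
\]
The pairs $(x,t)$ that produce a given pattern form a convex set, so the values of $t$ at which the pattern occurs form an interval. There are finitely many patterns. Hence there is $\eta>0$ such that, for each $n$, the same patterns occur for all $t\in(0,\eta]$.

For fixed $t$, the points with a given pattern form a \emph{cell}. The cells are the relative interiors of the polytopes of a subdivision of $\Sigma_n$. One cell lies in the closure of another exactly when its pattern comes from the other's by changing some signs to $0$. This partial order is thus the same for all $t\in(0,\eta]$. Choose a point in each cell. The simplices spanned by the points of totally ordered sets of cells triangulate $\Sigma_n$; this is a barycentric subdivision. Let $\mathcal B_n$ be the triangulation for $t=\eta$. The closure of each cell is a union of its simplices, which gives (a).

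Let $\theta_n$ send the point chosen for each pattern at $t=\eta$ to the point chosen for the same pattern at $t=\eps$, and extend it affinely over the simplices of $\mathcal B_n$. It is an isomorphism between two triangulations of $\Sigma_n$, hence a homeomorphism. The relative interior of a simplex lies in the largest of the cells that define it, so the $\eps$-pattern of $\theta_n(x)$ is the $\eta$-pattern of $x$. The first group of signs now gives the implication in (b), and the second gives $\|\theta_n(x)-x\|\le1/q\le r$.
\end{proof}

\begin{lemma}\label{lem:table}
There is an integer $N$ such that, for every $\alpha>0$, some $\alpha$-accurate table has at most $N$ boxes and no fixed point within distance $r$ of $K$.
\end{lemma}

\begin{proof}
We first make all the choices that do not depend on $\alpha$. Take $\eta$ and $\mathcal B_n$ from Lemma~\ref{lem:squeeze}, and take $f$ from Lemma~\ref{lem:hopf} with $\eta^2$ in place of $\alpha$. Since $\sum_s f_n(\tau)(s)R_n(s,\tau_{-n})<\eta^2$, for all $\tau\in\Sigma$ and $s\in S_n$ we have
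\begin{equation}\label{eq:either}
f_n(\tau)(s)\le\eta\qquad\text{or}\qquad R_n(s,\tau_{-n})\le\eta .
\end{equation}
Let $\gamma=\min_{\tau\in U}\|f(\tau)-\tau\|>0$, and subdivide $\mathcal B_n$ into a triangulation $\mathcal T_n$ whose simplices have diameter less than $\gamma$. Let $T_n(\tau)$ be the smallest simplex of $\mathcal T_n$ that contains $f_n(\tau)$.

For a vertex $v$ of $\mathcal T_n$, the set $\{\tau\mid v\in T_n(\tau)\}$ is open, being the preimage under $f_n$ of the open star of $v$. These sets cover $\Sigma$. By Lebesgue's covering lemma, we can subdivide $\mathcal B_1,\mathcal B_2$ into triangulations $\mathcal F_1,\mathcal F_2$ so fine that each product $F=F_1\times F_2$ of their simplices has a profile $v(F)$ with
\begin{equation}\label{eq:vertex}
v_n(F)\in T_n(\tau)\qquad\text{for all }\tau\in F\text{ and }n=1,2.
\end{equation}
Put $N=2^{|S_1||\mathcal F_1|+|S_2||\mathcal F_2|}$.

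\smallskip\noindent\emph{The table.}
Fix $\eps\in(0,\eta]$ and let $\theta=\theta_1\times\theta_2$ be given by Lemma~\ref{lem:squeeze}. The images under $\theta_n$ of the full-dimensional simplices of $\mathcal F_n$ are full-dimensional simplices that cover $\Sigma_n$. Let $H_n$ consist of their barycentric coordinates, viewed as affine functions on $\Sigma_n$. There are then at most $N$ boxes.

Each chamber lies in one of these simplices. To see this, take a point of the chamber at which no $h\in H_n$ vanishes, and a simplex containing it. The coordinates of that simplex are positive at the point, so they are nonnegative on the whole chamber. For each box $C$ we may therefore choose a product $F$ with $C\subset\theta(F)$, and we set $b(C)=\theta(v(F))$.

Let $\sigma\in\Sigma$ and $\tau=\theta^{-1}(\sigma)$. By \eqref{eq:vertex},
\begin{equation}\label{eq:key}
b_n(C)\in\theta_n(T_n(\tau))\qquad\text{for every box }C\text{ containing }\sigma .
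\end{equation}

\smallskip\noindent\emph{Accuracy.}
Let $\sigma\in C$ and $s\in S_n$, and apply \eqref{eq:either}. In the first case, Lemma~\ref{lem:squeeze}(a) shows that $x(s)\le\eta$ for all $x\in T_n(\tau)$. Then \eqref{eq:key} and Lemma~\ref{lem:squeeze}(b) give $b_n(C)(s)\le\eps$. In the second case, $G_n(s',\tau_{-n})-G_n(s,\tau_{-n})\le\eta$ for all $s'$, and Lemma~\ref{lem:squeeze}(b) gives $R_n(s,\sigma_{-n})\le\eps$. So, if $\bar R\ge1$ bounds all regrets in $G$,
\[
R_n(b_n(C),\sigma_{-n})=\sum_{s\in S_n}b_n(C)(s)\,R_n(s,\sigma_{-n})\le|S_n|\,\bar R\,\eps .
\]
The table is thus $\alpha$-accurate when $\eps$ is small enough.

\smallskip\noindent\emph{Fixed points.}
Suppose that $\sigma$ is a fixed point. The set $\theta_n(T_n(\tau))$ is convex, because $\theta_n$ is affine on $T_n(\tau)$. By \eqref{eq:key} it contains $\sigma_n$, so $\tau_n\in T_n(\tau)$ for $n=1,2$. As $f_n(\tau)$ lies in the same simplex, $\|f(\tau)-\tau\|<\gamma$. Hence $\tau\notin U$, and $\|\sigma-\tau\|\le r$ gives $\dist(\sigma,K)>r$.
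\end{proof}

\subsection{Step 3: A game that follows the table}

Each player will report the chamber of her opponent's strategy and repeat the opponent's report about her own. Between them, these two announcements name a box. The opponent receives a bonus for playing the entry of that box. Since a player's announcements do not affect the bonus for her own move, she has no reason to distort them.

\begin{lemma}\label{lem:game}
Given an $\alpha$-accurate table with at most $N$ boxes, there are a presentation $p$ with $|\bar S_n|\le N(N+|S_n|)$ and a $3N\alpha$-perturbation $\hat G$ of $G^p$ such that $p$ maps every equilibrium of $\hat G$ to a fixed point of the table.
\end{lemma}

\begin{proof}
Let $\bar S_n$ be the set of all triples $(m_n,A_n,E_n)$, where
\begin{itemize}
\item the \emph{move} $m_n$ belongs to $S_n\cup\{b_n(C)\mid C\text{ a box}\}\subset\Sigma_n$;
\item the \emph{report} $A_n$ is a chamber of $\Sigma_{-n}$;
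\item the \emph{echo} $E_n$ is a chamber of $\Sigma_n$.
\end{itemize}
Put $p_n(m_n,A_n,E_n)=m_n$, and let $C^n$ be the box with sides $A_n$ and $E_n$. With $\delta=N\alpha$, player $n$'s payoff in $\hat G$ is
\[
G_n(m_n,m_{-n})+\delta\Big(\phi_{A_n}(m_{-n})+\mathbf 1[E_n=A_{-n}]+\mathbf 1[m_n=b_n(C^{-n})]\Big).
\]
This is a $3\delta$-perturbation of $G^p$.

Let $\bar\sigma$ be an equilibrium of $\hat G$ and put $\sigma=p(\bar\sigma)$. Writing $\mathbb P$ for probability under $\bar\sigma$, player $n$'s expected payoff from a triple $(m,A,E)$ is
\[
\delta\,\phi_A(\sigma_{-n})+\delta\,\mathbb P(A_{-n}=E)+\Big[G_n(m,\sigma_{-n})+\delta\,\mathbb P\big(b_n(C^{-n})=m\big)\Big].
\]
The three terms depend on different coordinates, which she chooses freely. Every triple that she uses with positive probability therefore maximizes each term.

By the first term and \eqref{eq:score}, every report that player $n$ uses contains $\sigma_{-n}$. By the second, every echo that she uses is a report that her opponent uses, so it contains $\sigma_n$. Hence, with probability one, both $C^1$ and $C^2$ contain $\sigma$.

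For the third term, let $u=\max_{s}G_n(s,\sigma_{-n})$. Some box $C$ has $\mathbb P(C^{-n}=C)\ge1/N$. This box contains $\sigma$, so by accuracy the move $b_n(C)$ makes the third term larger than $u-\alpha+\delta/N=u$. A move $m$ with $\mathbb P(b_n(C^{-n})=m)=0$ makes it at most $u$. Thus every move that player $n$ uses is her entry in a box containing $\sigma$. Since $\sigma_n$ is the average of her moves, $\sigma$ is a fixed point of the table.
\end{proof}

To finish, apply Lemmas~\ref{lem:table} and~\ref{lem:game} with $\alpha=1/k$ for $k=1,2,\dots$. We obtain presentations $p^k$ of bounded size and $(3N/k)$-perturbations $\hat G^k$ of $G^{p^k}$ such that
\[
\dist(p^k(\bar\sigma),K)>r\qquad\text{for every equilibrium }\bar\sigma\text{ of }\hat G^k .
\]
After passing to a subsequence and relabeling, the sets $\bar S_n$ do not depend on $k$, and $p^k_n(\bar s)$ converges to some $p_n(\bar s)$ for each $\bar s\in\bar S_n$. The limit $p$ is a presentation, because each $s\in S_n$ equals $p^k_n(\bar s)$ for one $\bar s$ and infinitely many $k$.

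The game $G^p$ is equivalent to $G$, and the payoffs of $\hat G^k$ converge to those of $G^p$. Moreover, $p^k\to p$ uniformly on mixed profiles. So, for large $k$, the game $\hat G^k$ has no equilibrium in
\[
\{\bar\sigma\mid\dist(p(\bar\sigma),K)<r/2\}.
\]
This is a fixed open neighborhood of the compact set $p^{-1}(K)$, the component of $G^p$ equivalent to $K$. Therefore $K$ is not hyperstable, and Theorem~\ref{thm:main} is proved.\qed

\begin{example}
For the table of Example~\ref{ex:table}, Lemma~\ref{lem:game} gives each player four copies of each pure strategy. This $12\times8$ game is the same for all small $\eps$. Its perturbations have size at most $24\eps$, and all their equilibria are mapped to $(\mathit{Up},\mathit{Left})$. The \textit{Out} component is thus not hyperstable.
\end{example}

\begin{thebibliography}{99}

\bibitem[Govindan et~al.(2023)]{GLP2023}
S.~Govindan, R.~Laraki, and L.~Pahl. O'Neill's theorem for games. arXiv:2312.03392, 2023.

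\bibitem[Govindan and Wilson(1997a)]{GW1997a}
S.~Govindan and R.~Wilson. Equivalence and invariance of the index and degree of Nash equilibria. \emph{Games and Economic Behavior}, 21:56--61, 1997a.

\bibitem[Govindan and Wilson(1997b)]{GW1997b}
S.~Govindan and R.~Wilson. Uniqueness of the index for Nash equilibria of two-player games. \emph{Economic Theory}, 10:541--549, 1997b.

\bibitem[Govindan and Wilson(2005)]{GW2005}
S.~Govindan and R.~Wilson. Essential equilibria. \emph{Proceedings of the National Academy of Sciences}, 102:15706--15711, 2005.

\bibitem[Govindan and Wilson(2025)]{GW2025}
S.~Govindan and R.~Wilson. Axiomatic equilibrium selection in generic extensive-form games. arXiv:2504.16908, 2025, revised version.

\bibitem[Hauk and Hurkens(2002)]{HH2002}
E.~Hauk and S.~Hurkens. On forward induction and evolutionary and strategic stability. \emph{Journal of Economic Theory}, 106:66--90, 2002.

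\bibitem[Hirsch(1976)]{H1976}
M.~W. Hirsch. \emph{Differential Topology}. Springer, 1976.

\bibitem[Kohlberg and Mertens(1986)]{KM1986}
E.~Kohlberg and J.-F. Mertens. On the strategic stability of equilibria. \emph{Econometrica}, 54:1003--1037, 1986.

\bibitem[McLennan(2018)]{M2018}
A.~McLennan. \emph{Advanced Fixed Point Theory for Economics}. Springer, 2018.

\bibitem[McLennan and Tourky(2010)]{MT2010}
A.~McLennan and R.~Tourky. Imitation games and computation. \emph{Games and Economic Behavior}, 70:4--11, 2010.

\bibitem[O'Neill(1953)]{ON1953}
B.~O'Neill. Essential sets and fixed points. \emph{American Journal of Mathematics}, 75:497--509, 1953.

\bibitem[Pahl and Pimienta(2024)]{PP2024}
L.~Pahl and C.~Pimienta. Robust equilibria in generic extensive-form games. arXiv:2412.18449, 2024.

\bibitem[Ritzberger(1994)]{R1994}
K.~Ritzberger. The theory of normal form games from the differentiable viewpoint. \emph{International Journal of Game Theory}, 23:207--236, 1994.

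\bibitem[Rourke and Sanderson(1972)]{RS1972}
C.~P. Rourke and B.~J. Sanderson. \emph{Introduction to Piecewise-Linear Topology}. Springer, 1972.

\bibitem[von Schemde(2004)]{vS2004}
A.~von Schemde. \emph{A Geometric-Combinatorial Approach to Index and Stability in Bimatrix Games}. PhD thesis, London School of Economics, 2004.

\end{thebibliography}

\end{document}
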